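\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hn}{H^{n\times n}}

\title{The read-write trade-off of Strassen's matrix multiplication with recomputation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega=\log_2 7$ and $Q=(n/\sqrt M)^{\omega}M$. When Strassen's algorithm multiplies $n\times n$ matrices with $M$ words of fast memory, its numbers of reads and writes are known to satisfy $R+W=\Omega(Q)$, even with recomputation. We replace the sum by a geometric mean: $R^{\omega-2}W^{3-\omega}=\Omega(Q)$. The bound holds for all hybrids of Strassen's algorithm and the standard one, and it is tight for this class over the whole range $n^2\le W\le Q$. It extends to every irredundant square base case and to parallel machines. For the fully recursive algorithm we prove the stronger bound $R^{2/3}W^{1/3}=\Omega(Q)$. We also show that recomputation does save writes, and we determine at what rate: for large $M$, increasing the arithmetic by a factor $\kappa$ reduces the writes by a factor $\Theta(\kappa^{(\omega-2)/(3-\omega)})$, and by no more.
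\end{abstract}

\section{Introduction}

The time and energy spent by a large computation depend heavily on the traffic between fast and slow memory. The two directions of this traffic need not cost the same. In non-volatile memories a write is considerably more expensive than a read~\cite{aram,carson}. It can then pay to discard an intermediate result and compute it again later, rather than store it. A lower bound on the total number of transfers says nothing about how far this exchange can go.

We study the exchange for Strassen's algorithm~\cite{strassen} and its relatives. Throughout, $n$ is the order of the matrices, $M$ is the size of the fast memory, $\omega$ is the exponent of the algorithm under discussion ($\log_2 7$ for Strassen's), and
\[
Q=\left(n/\sqrt M\right)^{\omega}M .
\]
We denote by $R$, $W$ and $T$ the numbers of reads, writes and arithmetic operations of a schedule, and by $\Hn$ the computational directed acyclic graph (CDAG) of Strassen's algorithm.

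\paragraph*{Previous and related work}
Hong and Kung~\cite{hk} introduced the two-level model and proved that the standard algorithm needs $\Omega(n^3/\sqrt M)$ transfers. Irony, Toledo and Tiskin~\cite{itt} derived this bound from the Loomis--Whitney inequality~\cite{lw}. For schedules without recomputation, Ballard et al.~\cite{bdhs} proved the tight bound $R+W=\Omega(Q)$ for Strassen's algorithm. Scott, Holtz and Schwartz~\cite{shs} extended it to a wide class of base cases by path routing.

Bilardi and De Stefani~\cite{bd} allowed recomputation and proved $R+W\ge Q/7$ for $\Hn$, along with a parallel version. This is the theorem that we strengthen. Nissim and Schwartz~\cite{ns} extended it to other algorithms with a $2\times2$ base case. De Stefani~\cite{ds} extended it to hybrids of such algorithms with the standard one. All these results concern the sum $R+W$.

Writes were counted separately by Carson et al.~\cite{carson}. They showed that Strassen's algorithm cannot avoid writes if every value is used a bounded number of times, a hypothesis that recomputation violates. The standard algorithm, in contrast, can be run with $O(n^3/\sqrt M)$ reads and $O(n^2)$ writes~\cite{sorting,carson}. Blelloch et al.~\cite{aram} studied the cost $R+\rho W$, for a write cost $\rho\ge1$, and obtained tight bounds with recomputation for the FFT and diamond CDAGs. Write-efficient matrix algorithms are developed in~\cite{bg,gu}, where, to our knowledge, the idea of saving writes by recomputing Strassen's linear combinations originates. We know of no earlier lower bound for fast matrix multiplication that trades reads against writes and allows recomputation.

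\paragraph*{Our results}
Our main result (Theorem~\ref{thm:main}) is that every schedule satisfies
\[
R^{\omega-2}\,W^{3-\omega}=\Omega(Q).
\]
It holds for every irredundant square base case, every way of switching to the standard algorithm, and every number of processors. It is attained within this class of algorithms for every write budget between $n^2$ and $Q$. The optimal asymmetric cost of the class is therefore $\Theta(\rho^{3-\omega}Q+\rho n^2)$. For $\Hn$, the same proof raises the constant $1/7$ of~\cite{bd} to $2/\sqrt7$.

The fully recursive algorithm does not attain this trade-off. For $\Hn$ we prove (Theorem~\ref{thm:pure})
\[
R^{2/3}\,W^{1/3}=\Omega(Q),
\]
whereas $3-\omega\approx0.193$. Finally, for $\Hn$ we prove (Theorem~\ref{thm:work})
\[
(T/n^{\omega})^{\omega-2}\,(W/Q)^{3-\omega}=\Omega(1),
\]
and we match this bound when $M$ is large in terms of $Q/W$ (Theorem~\ref{thm:upper}). For large $M$ and $n/\sqrt M$, recomputation thus lowers the asymmetric cost of $\Hn$ from $\Theta(\rho Q)$ to between $\Omega(\rho^{1/3}Q)$ and $O(\rho^{0.55}Q)$. We do not close this last gap.

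As in~\cite{bd}, we divide a schedule according to the outputs of the sub-problems of one size, and we analyze dominator sets. Here that size depends on $R/W$ and can be far larger than $\sqrt M$. Using the routing of~\cite{shs}, we embed the dependences of the standard algorithm in each sub-problem. Few writes can intercept only few of the routes, and the remaining ones obey the Loomis--Whitney inequality.

Section~\ref{sec:prelim} defines the model and the algorithms. Section~\ref{sec:main} proves the main trade-off, Section~\ref{sec:pure} the stronger bound for $\Hn$, and Section~\ref{sec:work} the trade-off between operations and writes.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Model}
We use the red-blue pebble game~\cite{hk} with $P\ge1$ processors. Each has a private cache of $M$ words, initially empty, and all share an unbounded slow memory. In one step a processor \emph{reads} a vertex into its cache, \emph{writes} a cached vertex, discards a cached vertex, or \emph{evaluates} a non-input vertex whose predecessors are all in its cache. A vertex may be evaluated any number of times. The inputs start in slow memory and the outputs must end there. The quantities $R,W,T$ count reads, writes and evaluations over all processors, so $R\ge2n^2$ and $W\ge n^2$. The case $P=1$ is the sequential model of~\cite{bd}.

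In the \emph{distributed model} there is no slow memory. Each input starts in one of the $P$ local memories of size $M$, and processors send words to each other.

\paragraph*{Preliminary definitions}
\begin{definition}[Dominator set~\cite{hk}]
A set $D$ of vertices \emph{dominates} a vertex $v$ if every path from an input of the CDAG to $v$ meets $D$.
\end{definition}

A \emph{segment} is a run of consecutive steps of one processor. For a given segment, $\Gamma$ denotes the initial content of the cache, and $D$ denotes $\Gamma$ together with the vertices read during the segment. By induction on the steps, $D$ dominates every vertex that is in the cache at some time of the segment.

\paragraph*{Strassen-like and hybrid algorithms}
An \emph{$(n_0,t)$-base} is an identity
\begin{equation}\label{eq:base}
(AB)_{IJ}=\sum_{x=1}^{t}w_{IJx}\,u_x(A)\,v_x(B)
\end{equation}
for $n_0\times n_0$ matrices over a field, where $u_x,v_x$ are linear forms. It comes with three arbitrary linear circuits: two \emph{encoders}, which compute the $u_x$ and the $v_x$, and a \emph{decoder}, which computes the sums. An encoder output that merely copies an input is identified with that input. The base is \emph{irredundant} if the $t$ products $u_xv_x$ are linearly independent and each has some coefficient $w_{IJx}\ne0$. Any base becomes irredundant after deleting products and adjusting the coefficients. We assume $n_0^2<t<n_0^3$ and put $\omega=\log_{n_0}t$.

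\begin{definition}[Hybrid algorithm]
An \emph{$(n_0,t)$-hybrid algorithm} is given by a recursion tree whose root has size $n$, a power of $n_0$. A node $p$ of size $s$ computes a product $C_p=A_pB_p$ of $s\times s$ matrices. An internal node applies an irredundant $(n_0,t)$-base to blocks of size $s/n_0$, with one copy of each of the three circuits for each position in a block, and has $t$ children of size $s/n_0$. A leaf computes its $s^3$ elementary products and adds them in $s^2$ disjoint summation trees of any shape.
\end{definition}

Different nodes may use different bases, and leaves may have different sizes. Strassen-like algorithms are the case in which all leaves have size 1.

The \emph{body} of a node is the set of non-input vertices of its sub-CDAG. Two nodes are \emph{incomparable} if neither descends from the other, in which case their bodies are disjoint. A \emph{triple} of a node $p$ of size $s$ is a tuple $(p;i,k,j)$ with $1\le i,k,j\le s$. Its \emph{operands} are $A_p[i,k]$ and $B_p[k,j]$, and its \emph{target} is $C_p[i,j]$. By the Loomis--Whitney inequality~\cite{lw}, a set of triples of one node with $a$ distinct left operands, $b$ distinct right operands and $z$ distinct targets has at most $\sqrt{abz}$ elements.

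\paragraph*{Properties of Strassen's algorithm}
The CDAG $\Hn$ has leaves of size 1 and uses the following base, with one vertex for each displayed sum:
\begin{align*}
M_1&=(A_{11}+A_{22})(B_{11}+B_{22}), & M_5&=(A_{11}+A_{12})B_{22},\\
M_2&=(A_{21}+A_{22})B_{11}, & M_6&=(A_{21}-A_{11})(B_{11}+B_{12}),\\
M_3&=A_{11}(B_{12}-B_{22}), & M_7&=(A_{12}-A_{22})(B_{21}+B_{22}),\\
M_4&=A_{22}(B_{21}-B_{11}),\\
C_{11}&=M_1+M_4-M_5+M_7, & C_{12}&=M_3+M_5,\\
C_{22}&=M_1-M_2+M_3+M_6, & C_{21}&=M_2+M_4 .
\end{align*}
The graph is the same over every ring, so we may work over the rationals. We address an entry of a $2^d\times2^d$ matrix by a word of $d$ \emph{quadrants} from $\{11,12,21,22\}$, the first of which refers to the coarsest split. A copy of an encoder or decoder acts on the first quadrant and preserves the rest of the word. The next two facts are checked in Appendix~\ref{app}.

\begin{lemma}\label{lem:irr}
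Strassen's base is irredundant.
\end{lemma}

\begin{lemma}\label{lem:dec}
Let $f(z)=\min\{2z,7\}$. For every set $X$ of inputs of Strassen's decoder there is a set $G(X)$ of at least $4-|X|$ outputs such that every $Z\subseteq G(X)$ has at least $f(|Z|)$ predecessors outside $X$.
\end{lemma}

\section{Lower bounds for hybrid algorithms}\label{sec:main}

The first lemma says that the Loomis--Whitney bound survives the sharing of operands among sub-problems.

\begin{lemma}\label{lem:count}
Let $D$ be a set of vertices. Let $\mathcal T$ be a set of triples of pairwise incomparable nodes, with at most $z$ distinct targets, whose operands are all dominated by $D$. Then $|\mathcal T|\le\frac12|D|\sqrt z$.
\end{lemma}
\begin{proof}
Let $\mathcal B_p$ be the space of bilinear forms in the global inputs spanned by all products of an entry of $A_p$ and an entry of $B_p$. No $u_x$ or $v_x$ is zero, so the entries of $A_p$ are linearly independent, and so are those of $B_p$. These products therefore form a basis of $\mathcal B_p$.

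If $p$ is internal, $\mathcal B_p$ is the tensor product of the space of bilinear forms on $n_0\times n_0$ matrices and a space $E$ indexed by pairs of positions in a block. The space of child $x$ is $(u_xv_x)\otimes E$. By irredundancy, the sum of the children's spaces is direct. By induction, so is the sum of the spaces of any pairwise incomparable nodes.

Let the triples of $p$ in $\mathcal T$ have $a_p$ left operands, $b_p$ right operands and $z_p$ targets. Let $D_A$ and $D_B$ be the vertices of $D$ that carry linear forms in $A$ and in $B$. A dominated left operand is a linear combination of the values in $D_A$, and likewise on the right. Hence $\sum_p a_pb_p$ independent products lie in a space of dimension at most $|D_A||D_B|\le|D|^2/4$. By Loomis--Whitney and Cauchy--Schwarz,
\[
|\mathcal T|\le\sum_p\sqrt{a_pb_pz_p}\le\Big(\sum_pa_pb_p\Big)^{1/2}\sqrt z\le\tfrac12|D|\sqrt z.\qedhere
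\]
\end{proof}

From now on $\gamma=1$ for $\Hn$, and $\gamma=2n_0^2$ for a general hybrid algorithm. The use of Hall's theorem in the next lemma is due to Scott, Holtz and Schwartz~\cite{shs}.

\begin{lemma}\label{lem:route}
Let $p$ have size $N$. For each triple of $p$ one can choose two paths in the sub-CDAG of $p$, one from each operand to the target, with the following property. Call the body vertices on the two paths the \emph{route} of the triple. Then every vertex lies in at most $\gamma N$ routes.
\end{lemma}
\begin{proof}
Consider one base. Call $x$ admissible for $(I,K,J)\in\{1,\dots,n_0\}^3$ if $A_{IK}$ occurs in $u_x$ and $w_{IJx}\ne0$. Comparing the coefficients of $A_{IK}$ in~\eqref{eq:base} shows that $B_{KJ}$ is in the span of the admissible $v_x$. Among any $h$ triples $(I,K,J)$, at least $h/n_0$ have the same $I$, and hence distinct variables $B_{KJ}$. So at least $h/n_0$ products are admissible for one of them. By Hall's theorem there is an admissible assignment $\phi(I,K,J)$ that uses each product at most $n_0$ times.

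Split the indices of a triple of an internal node into block indices $(I,K,J)$ and positions $(i',k',j')$. Pass the triple to the triple $(i',k',j')$ of child $\phi(I,K,J)$. Admissibility gives a path from the left operand to the child's left operand, and a path from the child's target to the target. Continue recursively. At a leaf, go through the elementary product and up its summation tree. This defines the left paths, and the right paths are symmetric.

A triple of a descendant $q$ of size $s$ receives at most $N/s$ triples of $p$. A given circuit copy or summation tree of $q$ is used by at most $n_0^2s$ triples of $q$. So each body vertex is on at most $n_0^2N$ left paths and at most $n_0^2N$ right paths.

For $\Hn$, one assignment of the triples $IKJ$ serves both sides:
\[
111,222\mapsto1,\quad 211\mapsto2,\quad 112\mapsto3,\quad 221\mapsto4,\quad 122\mapsto5,\quad 212\mapsto6,\quad 121\mapsto7 .
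\]
Each body vertex is created as an entry of $A_q$, $B_q$ or $C_q$ for a single node $q$, say of size $s$. The routes that contain it come from the $s$ triples of $q$ involving that entry. There are at most $s\cdot N/s=N$ of them.
\end{proof}

\begin{lemma}\label{lem:master}
Suppose that the recursion tree has $K$ nodes of size $N$. Given a schedule, let $V$ be the number of distinct vertices in their bodies that are ever read, and let $R'$ be the number of reads of other vertices. Then $V\le W$, $V+R'\le R$, and for every integer $1\le\zeta\le4N^2$,
\[
\gamma V+\frac{\sqrt\zeta}{2N}\,R'\ \ge\ KN^2\Big(1-\frac{\gamma M}{\zeta}\Big).
\]
\end{lemma}
\begin{proof}
A body vertex must be written before it is read, so $V\le W$. The inequality $V+R'\le R$ is immediate.

Each of the $KN^2$ targets has a path to an output, so it is evaluated. Mark its first evaluation. Cut the steps of each processor after every $\zeta$-th marked step of that processor. At most $KN^2/\zeta$ segments start with a non-empty cache, so
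\begin{equation}\label{eq:gamma}
\sum_{\text{segments}}|\Gamma|\le MKN^2/\zeta .
\end{equation}
Assign each of the $KN^3$ triples to the segment in which its target is marked.

At most $\gamma NV$ triples have a route containing a vertex that is ever read. Consider the other triples of one segment. Split $\Gamma$ into the part $\Gamma_{\rm in}$ inside the $K$ bodies and the rest $\Gamma_{\rm out}$. At most $\gamma N|\Gamma_{\rm in}|$ of the triples have a route meeting $\Gamma$. The routes of the remaining ones avoid $D$.

Take an operand of a remaining triple. A path from a global input to this operand lies outside the $K$ bodies and extends along the route to the target. Since $D$ dominates the target, the operand is dominated by the part of $D$ outside the bodies. That part has at most $|\Gamma_{\rm out}|+r'$ vertices, where $r'$ is the contribution of the segment to $R'$. By Lemma~\ref{lem:count}, at most $\frac12\sqrt\zeta\,(|\Gamma_{\rm out}|+r')$ triples remain. Since $\frac12\sqrt\zeta\le\gamma N$, summing over the segments gives
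\[
KN^3\le\gamma NV+\tfrac12\sqrt\zeta\,R'+\gamma N\sum|\Gamma| .
\]
Apply~\eqref{eq:gamma} and divide by $N$.
\end{proof}

Leaves larger than $N$ are handled by the classical argument~\cite{hk,itt,ds}, with Lemma~\ref{lem:count} accounting for shared operands.

\begin{lemma}\label{lem:leaves}
For any set of leaves of sizes $s_1,s_2,\ldots\ge\sqrt{2M}$, we have $\sum s_i^3\le3\sqrt{2M}\,R$.
\end{lemma}
\begin{proof}
We may assume that no vertex is written twice. Each cached copy of a non-input vertex comes from one evaluation, either directly or through a write and a read. In each summation tree of the given leaves, mark the first evaluation of the root. Going down the tree, mark the evaluations that supplied the operands of marked evaluations. Every elementary product gets exactly one marked evaluation.

Call a step an \emph{event} if it is a read, a write of a vertex that is later read, or a marked evaluation of a root. There are at most $2R+\sum s_i^2$ events. Cut the steps of each processor after every $M$-th event. Then $\sum|\Gamma|\le 2R+\sum s_i^2$, and so $\sum|D|\le3R+\sum s_i^2$.

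Suppose that an elementary product is marked in a segment. Climb its tree as long as the marked evaluations stay in the segment. The last vertex reached is the root, or is in the cache when the segment ends, or is written in the segment and later read. Hence the products marked in the segment belong to at most $2M$ trees. By Lemma~\ref{lem:count} there are at most $|D|\sqrt{M/2}$ of them. Therefore
\[
\sum s_i^3\le\sqrt{M/2}\,\Big(3R+\sum s_i^2\Big)\le 3\sqrt{M/2}\,R+\tfrac12\sum s_i^3 .\qedhere
\]
\end{proof}

\begin{theorem}[Read-write trade-off]\label{thm:main}
There is a constant $c>0$, depending only on $n_0$, such that every schedule of every $(n_0,t)$-hybrid algorithm, on any number of processors, satisfies
\begin{equation}\label{eq:main}
R^{\omega-2}\,\min\{R,W\}^{3-\omega}\ \ge\ c\left(\frac{n}{\sqrt M}\right)^{\omega}M .
\end{equation}
Every schedule of $\Hn$ also satisfies
\begin{equation}\label{eq:const}
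R+W\ge\frac{2}{\sqrt7}\,Q .
\end{equation}
If $\Hn$ is evaluated in the distributed model, the number of words received by some processor is at least
\begin{equation}\label{eq:dist}
\frac1P\Big(\frac{\sqrt7}{4}\,Q-2n^2\Big).
\end{equation}
\end{theorem}
\begin{proof}
Put $W_0=\min\{R,W\}\ge n^2$. We claim that for every power $N\ge\sqrt{2\gamma M}$ of $n_0$,
\begin{equation}\label{eq:linear}
n^{\omega}N^{2-\omega}\le2\gamma W_0+\big(\sqrt{2\gamma}+3\sqrt2\big)\frac{R\sqrt M}{N}.
\end{equation}
If $N>n$, the left side is at most $n^2$ and the claim holds. Otherwise, let the tree have $K$ nodes of size $N$, and let $s_1,s_2,\ldots$ be the sizes of the leaves larger than $N$. Since $t=n_0^\omega$, we have $n^\omega=KN^\omega+\sum s_i^\omega$. Thus
\[
n^\omega N^{2-\omega}\le KN^2+\sum s_i^3/N .
\]
Bound the first term by Lemma~\ref{lem:master}, with $\zeta=2\gamma M$ and $V\le W_0$. Bound the second by Lemma~\ref{lem:leaves}. This gives~\eqref{eq:linear}.

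Now let $N$ be the least power of $n_0$ that is at least $\sqrt{2\gamma M}\,R/W_0$. The right side of~\eqref{eq:linear} is then $O(W_0)$. Hence $n^\omega(\sqrt M R/W_0)^{2-\omega}=O(W_0)$, which is~\eqref{eq:main}.

For~\eqref{eq:const}, choose the power of two $N$ with $\mu=N^2/M\in[2,8)$. If $N>n$, then $n^2<2M$ and $Q<3n^2\le R+W$. Otherwise, Lemma~\ref{lem:master} with $\gamma=1$, $K=(n/N)^\omega$ and $\zeta=N^2$ gives
\[
R+W\ge R'+2V\ge2K(N^2-M)=2(\mu-1)\mu^{-\omega/2}\,Q .
\]
The coefficient of $Q$ first increases and then decreases with $\mu$. It equals $2/\sqrt7$ at both $\mu=2$ and $\mu=8$.

For~\eqref{eq:dist}, simulate the distributed schedule with a slow memory. Each processor first reads the inputs it owns, and each transmitted word becomes a write and a read. Then $R-2n^2$ is the total number of words received. Choose $N$ with $\mu=N^2/M\in[1/2,2)$. If $N>n$, the quantity~\eqref{eq:dist} is negative. Otherwise $\zeta=4N^2$ gives
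\[
R\ge V+R'\ge(\mu-\tfrac14)\mu^{-\omega/2}Q\ge\tfrac{\sqrt7}{4}Q,
\]
again by comparing the endpoints.
\end{proof}

The bound~\eqref{eq:dist} exceeds $Q/(7P)$ as soon as $n\ge6\sqrt M$. We now show that~\eqref{eq:main} is tight.

\begin{corollary}\label{cor:tight}
Fix an irredundant base. Let $M$ exceed a constant depending on the base, and let $n\ge\sqrt M$. For every $1\le\lambda\le Q/n^2$, some hybrid algorithm with this base has a sequential schedule with
\[
W=O(Q/\lambda),\qquad R=O\big(\lambda^{(3-\omega)/(\omega-2)}Q\big),
\]
and no such algorithm with $W=O(Q/\lambda)$ uses asymptotically fewer reads. For every $\rho\ge1$, the minimum of $R+\rho W$ over these algorithms and their schedules is $\Theta(\rho^{3-\omega}Q+\rho n^2)$.
\end{corollary}
\begin{proof}
Let all leaves have size $N$, with $\sqrt M\le N\le n$, and let them sum from left to right. Evaluating the circuit copies one at a time costs $O(n^\omega N^{2-\omega})$ reads and writes, by a geometric sum. In a leaf, keep a square block of $\Theta(M)$ running sums in the cache until it is complete~\cite{sorting,carson}. This costs $O(N^3/\sqrt M)$ reads and $N^2$ writes per leaf. In total,
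\[
W=O\big((N/\sqrt M)^{2-\omega}Q\big),\qquad R=O\big((N/\sqrt M)^{3-\omega}Q\big).
\]
Take $N=\Theta(\lambda^{1/(\omega-2)}\sqrt M)$ for the first claim, and $N=\Theta(\min\{n,\rho\sqrt M\})$ for the second. The lower bounds follow from~\eqref{eq:main}, from $W\ge n^2$, and from $R+\rho W\ge R^{\omega-2}(\rho W)^{3-\omega}$.
\end{proof}

\section{Lower bounds for the fully recursive algorithm}\label{sec:pure}

From here on we consider $\Hn$ only, and $\omega=\log_27$. When the operands of small sub-problems are not stored, each must be rebuilt from many stored values. We measure this cost by counting pairs of paths through the encoders.

Consider the 14 ordered pairs of quadrants other than $(12,21)$ and $(21,12)$. Each row of the following table assigns all of them to products. Here $\{a,b\}$ stands for the two pairs $(a,b)$ and $(b,a)$, while $a$ alone stands for $(a,a)$.
\[
\begin{array}{c|ccccccc}
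x&1&2&3&4&5&6&7\\\hline
A&\{11,22\}&\{21,22\}&11&22&\{11,12\}&\{11,21\},\,21&\{12,22\},\,12\\
B&\{11,22\}&11&\{12,22\}&\{11,21\}&22&\{11,12\},\,12&\{21,22\},\,21
\end{array}
\]
Both quadrants of a pair assigned to $x$ occur in the corresponding operand of $M_x$. Give weight 2 to $(11,11)$ and $(22,22)$, and weight 1 to the other pairs. The total weight is 16. In either row, the products receive weights $2,2,2,2,2,3,3$. In either component, the quadrants $11,12,21,22$ receive weights $5,3,3,5$. We describe the construction for $A$; that for $B$ uses the second row in the same way.

Let $m$ be the least power of two with $m^2\ge32M$, and let $L=\log_2(n/m)$. Fix an integer $\ell\ge1$ with $16\ell\le L$, and put $N=2^{16\ell}m$. A node of size $m$ is named by its sequence $x_1\cdots x_L$ of child indices. Call it \emph{selected} if, among its last $16\ell$ indices, each of $1,\dots,5$ occurs $2\ell$ times and each of $6,7$ occurs $3\ell$ times.

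A \emph{pattern} is a sequence of $16\ell$ pairs in which each pair occurs $\ell$ times its weight. It \emph{fits} a selected node if the table maps it to the last $16\ell$ indices of the node. Each node of size $N$ has $S$ selected descendants, and $y$ patterns fit each of them, where
\[
S=\frac{(16\ell)!}{(2\ell)!^5\,(3\ell)!^2},\qquad y=\binom{2\ell}{\ell}^3\left(\frac{(3\ell)!}{\ell!^3}\right)^2 .
\]

An entry of the left operand of a node at depth $d\le L$ has an address
\[
(x_1\cdots x_d;\ a_{d+1}\cdots a_L;\ e),
\]
where the $a_i$ are quadrants and $e$ is a position in an $m\times m$ block. Because copies are identified, a vertex may have several addresses. We always use the one with the least $d$. The vertex is \emph{high} if $d\le L-16\ell$, and \emph{low} otherwise.

Take a selected node $p=x_1\cdots x_L$, a position $e$, and a pattern that fits $p$. Extend the pattern to $L$ pairs by putting a fixed pair assigned to $x_i$ at each level $i\le L-16\ell$. Let $a_1,\dots,a_L$ be the first components. The addresses above, for $d=0,\dots,L$, trace a path from a global input to $A_p[e]$. The second components give another such path. Every vertex of these paths appears under its least address, since a copy has only one source.

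The pattern is \emph{clean} for $A_p[e]$ if neither path contains a low vertex that is ever written. The entry $A_p[e]$ is \emph{spoiled} if fewer than $y/2$ patterns are clean for it.

\begin{lemma}\label{lem:spoiled}
At most $W S\theta^\ell(2\ell)^{O(1)}$ entries are spoiled, where $\theta=5^{10}3^6/16^{16}$.
\end{lemma}
\begin{proof}
Require that the first path contain a given low vertex. This fixes $e$ and the ancestor of size $N$. At each of the $16\ell$ places of the pattern, it also fixes either the product or the first component.

Draw $16\ell$ pairs independently, with probabilities proportional to their weights. Every product has probability at most $3/16$, and every first component has probability at least $3/16$. So if some pattern meets the requirement, the probability of the requirement is at most the probability of that pattern's sequence of first components, which is $\theta^\ell$. The $Sy$ patterns are equally likely, and their total probability is $(2\ell)^{-O(1)}$ by Stirling's formula. Hence at most $Sy\theta^\ell(2\ell)^{O(1)}$ patterns meet the requirement, and each determines the entry. The same holds for the second path. Sum over the written vertices and divide by $y/2$.
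\end{proof}

\begin{lemma}\label{lem:pairs}
Fix a segment. For a selected node $p$, let $\alpha_p$ be the number of unspoiled entries of $A_p$ that are dominated by $D$. Then
\[
\Big(\sum_p\alpha_p^2\Big)^{1/2}\le\sqrt2\,\big(|D|/\sqrt y+|\Gamma|\big).
\]
\end{lemma}
\begin{proof}
Fix $e$. Let $D_e$ and $\Gamma_e$ be the vertices of $D$ and $\Gamma$ whose address ends in $e$. Let $F_e$ be the set of selected $p$ for which $A_p[e]$ is unspoiled and dominated. For each $p\in F_e$ and each clean pattern, choose $v\in D_e$ on the first path and $v'\in D_e$ on the second. If one of these is low, it is never written, hence never read, and so it belongs to $\Gamma_e$.

The pair $(v,v')$ determines $p$. Indeed, at each level $i$, either one of the two addresses shows $x_i$, or together they show a pair of quadrants assigned to $x_i$.

We now bound the number of patterns that give the same $(v,v')$. If both vertices are high, they show the whole pattern. If exactly one is high, it shows one component of every pair. The other component is then ambiguous only at $2\ell$ places of product 6 and $2\ell$ places of product 7. This leaves at most $\binom{2\ell}{\ell}^2\le\sqrt y$ patterns. If both are low, there are at most $y$ patterns. Therefore
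\[
|F_e|\,y/2\le\big(|D_e|+\sqrt y\,|\Gamma_e|\big)^2 .
\]
The vector $(\alpha_p)$ is the sum over $e$ of the indicator vectors of the sets $F_e$. Its Euclidean norm is thus at most $\sum_e\sqrt{|F_e|}$, which gives the claim.
\end{proof}

\begin{theorem}[Read-write trade-off for Strassen's CDAG]\label{thm:pure}
Every schedule of $\Hn$, on any number of processors, satisfies $R^{2/3}W^{1/3}=\Omega(Q)$.
\end{theorem}
\begin{proof}
Let $\varepsilon\le1/12$ be a small absolute constant, and let $\ell$ be the largest integer with $W\le\varepsilon2^{-14\ell}Q$. If $\ell<1$, then $W=\Omega(Q)$, and $R=\Omega(Q)$ by~\eqref{eq:main}. So let $\ell\ge1$. It suffices to prove $R=\Omega(2^{7\ell}Q)$. From $W\ge n^2$ we get
\[
n/\sqrt M\ge(2^{14\ell}/\varepsilon)^{1/(\omega-2)}\ge12\cdot2^{16\ell}.
\]
Since $m<12\sqrt M$, the condition $16\ell\le L$ holds.

The number $K$ of selected nodes satisfies $Km^2=\Theta(QS/7^{16\ell})$. Up to factors polynomial in $\ell$, Stirling's formula gives $S=(2^{54}/3^6)^\ell$ and $\sqrt y=216^\ell$. We use the numerical facts
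\begin{equation}\label{eq:num}
7^{16}\theta<12900<2^{14},\qquad \frac{2^{54}}{3^6\,7^{16}}>0.74,\qquad 0.74\cdot216>2^7 .
\end{equation}
By Lemma~\ref{lem:spoiled} and the first fact, for small $\varepsilon$ at most $Km^2/8$ entries are spoiled, counting both operands. By the second, $W\le Km^2/8$.

Cut the schedule as in Lemma~\ref{lem:master}, using only the targets of the selected nodes and $\zeta=4M$. By~\eqref{eq:gamma}, $\sum|\Gamma|\le Km^2/4$. Discard a triple of a selected node if it has a spoiled operand, if its route contains a vertex that is ever written, or if its route meets the set $\Gamma$ of its segment. Each entry is an operand of $m$ triples, and each vertex lies in at most $m$ routes. So at least $Km^3/2$ triples survive.

The route of a surviving triple avoids the set $D$ of its segment, so $D$ dominates both operands. Define $\beta_p$ for $B_p$ as $\alpha_p$ was defined for $A_p$, and let $z_p$ count the targets of $p$ marked in the segment. By Loomis--Whitney, Cauchy--Schwarz and Lemma~\ref{lem:pairs}, the number of surviving triples of the segment is at most
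\[
\sum_p\sqrt{\alpha_p\beta_pz_p}\le\sqrt{4M}\,\big(\|\alpha\|_2\|\beta\|_2\big)^{1/2}\le\sqrt{8M}\,\big(|D|/\sqrt y+|\Gamma|\big).
\]
Sum over the segments, using $\sum|D|\le R+\sum|\Gamma|$ and $\sqrt{8M}\le m/2$:
\[
\frac{Km^3}{2}\le\frac m2\Big(\frac{R}{\sqrt y}+\frac{Km^2}{2}\Big).
\]
Hence $R\ge\sqrt y\,Km^2/2$, which is $\Omega(2^{7\ell}Q)$ by the last two facts in~\eqref{eq:num}.
\end{proof}

Together with Corollary~\ref{cor:tight}, this shows that stopping the recursion early is necessary for optimality when writes are expensive. Recomputation cannot make up for it.

\section{Bounds for the trade-off between operations and writes}\label{sec:work}

Put $\delta=(\omega-1)/2$, so that $\delta<1$ and $2\cdot4^\delta=7$. The function $f$ of Lemma~\ref{lem:dec} satisfies $f(z)\ge2z^\delta$ for $z=0,\dots,4$.

Fix a schedule of $\Hn$, and let $\mathcal W$ be the set of non-input vertices that it writes. We classify the outputs of all nodes, starting from the leaves. A scalar product is \emph{good} if it is not in $\mathcal W$. If $X$ is the set of inputs of a decoder copy that are not good, then the outputs in $G(X)\setminus\mathcal W$ are good. Each output of a non-root node feeds exactly one decoder copy, and $G(X)$ omits at most $|X|$ outputs. By induction on $N$, all but at most $|\mathcal W|$ of the outputs of the nodes of size $N$ are good.

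\begin{lemma}\label{lem:expand}
Let $Z$ be a set of good outputs of a node $p$ of size $N$, and let $\Gamma$ be a subset of the body of $p$. At least $N(|Z|-|\Gamma|)_+^\delta$ scalar products are joined to $Z$ by a path of good vertices that avoids $\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Delete $Z\cap\Gamma$ from both sets, which preserves $|Z|-|\Gamma|$. For each decoder copy $e$ of $p$, let $z_e$ be its number of outputs in $Z$, and let $Y_e\subseteq\{1,\dots,7\}$ index their good predecessors. Lemma~\ref{lem:dec} gives $|Y_e|\ge f(z_e)$.

The predecessors with index $x$ form a set $Z_x$ of good outputs of child $x$. Let $\Gamma_x$ be the part of $\Gamma$ in the body of that child, and put $b_x=(|Z_x|-|\Gamma_x|)_+$. For each $x$, delete $x$ from $\min\{|Z_x|,|\Gamma_x|\}$ of the sets $Y_e$ that contain it. Let $Y'_e$ be the resulting sets, and let $r_e$ be the number of deletions from $Y_e$. Then $\sum r_e\le|\Gamma|$, and $(b_x)$ is the sum of the indicator vectors of the $Y'_e$.

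The increments of $f$ on $\{0,\dots,4\}$ are at least 1, so $|Y'_e|\ge f((z_e-r_e)_+)\ge2(z_e-r_e)_+^\delta$. The reverse Minkowski inequality for the exponent $\delta<1$ gives
\[
\Big(\sum_xb_x^\delta\Big)^{1/\delta}\ge\sum_e|Y'_e|^{1/\delta}\ge2^{1/\delta}(|Z|-|\Gamma|)_+ .
\]
By induction the children supply at least $\frac N2\sum_xb_x^\delta$ products, which proves the claim.
\end{proof}

\begin{theorem}[Lower bound on operations and writes]\label{thm:work}
Every schedule of $\Hn$, on any number of processors, satisfies
\[
(T/n^\omega)^{\omega-2}\,(W/Q)^{3-\omega}\ge4/35 .
\]
\end{theorem}
\begin{proof}
Let $N\le n$ be a power of two. Suppose that a segment evaluates $z$ distinct good outputs of nodes of size $N$. Good vertices are never read. So every vertex on a good path that avoids $\Gamma$ and ends at one of these outputs is evaluated in the segment. By Lemma~\ref{lem:expand} and the subadditivity of $u\mapsto u_+^\delta$, the segment has at least $N(z-|\Gamma|)_+^\delta$ evaluations.

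Suppose that a processor performs $g>0$ of the first evaluations of these good outputs. If $g\ge2M$, it has at least $g/(4M)$ disjoint segments with $z\ge2M$. If $g<2M$, its whole run is a segment with $z\ge g$ and $\Gamma=\emptyset$. In both cases it performs at least $\frac14gNM^{\delta-1}$ evaluations. There are at least $n^\omega N^{2-\omega}-|\mathcal W|$ good outputs, so
\[
n^\omega N^{2-\omega}\le|\mathcal W|+4TM^{1-\delta}/N .
\]
This also holds for $N>n$, since $|\mathcal W|\ge n^2$. Let $\xi=TM^{1-\delta}/|\mathcal W|\ge1$, and choose $N\in[\xi,2\xi)$. Then $\frac47n^\omega\xi^{2-\omega}\le5|\mathcal W|$. The theorem follows by rearranging, as $1-\delta=(3-\omega)/2$ and $|\mathcal W|\le W$.
\end{proof}

The matching schedule rests on the \emph{light} quadrants $12$ and $21$. A light quadrant of the output needs only two products and two quadrants of each operand, just as in the standard algorithm. Almost every address has many light quadrants, and we arrange to recompute only at the levels where they occur.

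A \emph{$g$-box} is the set of addresses that have prescribed light quadrants at $g$ given places, no three of which are consecutive. Places are counted from the end of the address, so a box makes sense for all sufficiently large matrices.

\begin{lemma}\label{lem:cover}
For $g\ge1$ and any interval of $8g^2$ places, there are at most $16\cdot4^g$ $g$-boxes, using only those places, that together cover at least $3/4$ of all addresses.
\end{lemma}
\begin{proof}
Split the interval into $g$ runs of length $8g$. Let $J$ consist of one uniformly random place from each run; no three of these are consecutive. A uniformly random address is light at all places of $J$ with probability $2^{-g}$. For two independent sets $J,J'$, it is light on both with probability
\[
4^{-g}\,\mathbb E\,2^{|J\cap J'|}=4^{-g}\big(1+\tfrac1{8g}\big)^g\le4^{-g}e^{1/8}.
\]
Draw $16\cdot2^g$ independent sets, and let $Y$ count those on which the address is light. Then $\mathbb EY=16$ and $\mathbb EY^2\le16+256e^{1/8}<307$. Hence $\Pr[Y>0]\ge256/307>3/4$. Fix sets that achieve this, and take the $2^g$ boxes on each of them.
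\end{proof}

\begin{lemma}\label{lem:box}
Let $q$ be a node of size $s$. Its outputs in a $g$-box can be computed from $s^2/2^g$ entries of each operand. Once these are in the cache, the computation takes $O((2/7)^gs^\omega)$ evaluations and $O(s^2/2^g)$ words of cache, with no reads or writes.
\end{lemma}
\begin{proof}
Run the recursion depth first. At a prescribed place, visit only the two children needed, and at any other place visit all seven. For the quadrant $12$, the products $M_3,M_5$ use only $A_{11},A_{12},B_{12},B_{22}$. For $21$, the products $M_2,M_4$ use only $A_{21},A_{22},B_{11},B_{21}$. So a visited node of size $s'$ with $g'$ prescribed places left needs $s'^2/2^{g'}$ entries of each operand, and it produces no more outputs than that. This number at least halves at each level, which gives the space bound.

Now total this number over the visited nodes of one level. Going down, the total is unchanged at a prescribed place and grows by a factor $7/4$ at any other. It ends at $(2/7)^gs^\omega$. No three prescribed places are consecutive, so the sum over all levels is at most a constant times the last term.
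\end{proof}

\begin{theorem}[Saving writes by recomputation]\label{thm:upper}
There is an absolute constant $C$ such that, for all integers $h\ge1$, $M\ge C\,2^{64h^3}$ and powers of two $n\ge4^h\sqrt M$, the CDAG $\Hn$ has a sequential schedule with
\[
W=O\big((16/49)^hQ\big),\qquad T=O\big((64/49)^hn^\omega\big),\qquad R=O\big((192/49)^hQ\big).
\]
The implied constants are absolute.
\end{theorem}
\begin{proof}
Let $m$ be a power of two such that $m^2$ is a sufficiently small constant fraction of $M$. For $C$ large, $\log_2m\ge32h^3$. Put $N=4^hm$ and $U=(n/m)^\omega$, so that $Q=\Theta(Um^2)$. Call the last $\log_2m$ quadrants of an address its \emph{tail}.

We cover the tails in rounds $r=h,h-1,\dots,0$. For $r\ge1$, round $r$ consists of the $O(16^r)$ boxes given by Lemma~\ref{lem:cover} with $g=2r$. Different rounds use disjoint intervals of the tail, which is possible as $\sum_r32r^2\le32h^3$. Round 0 has one box, with nothing prescribed. Assign each tail to the first box that contains it. By independence of the intervals, at most a fraction $4^{r-h}$ of the tails is assigned to round $r$. The schedule has three phases.

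\emph{Phase 1.} Evaluate the encoders level by level, writing all results, until the operands of all nodes of size $N$ are stored. This takes $O((n/N)^\omega N^2)=O((16/49)^hQ)$ steps.

\emph{Phase 2.} For every round $r$, every box of that round, and every node $p$ of size $4^rm$, compute the $m^2$ outputs of $p$ in the box as follows. Traverse the top $r$ levels below $p$ depth first, keeping in the cache the outputs in the box of the children already completed. A node $d$ levels below $p$ has $m^2/4^d$ such outputs, so this takes $O(m^2)$ words. At each of the $7^r$ descendants $q$ of size $2^rm$, apply Lemma~\ref{lem:box}. It needs $m^2$ entries of each operand of $q$. Build them one at a time from the stored operands of the ancestor of size $N$. Each is the root of a binary tree of encoder vertices of depth at most $2h$, which we evaluate in $O(h)$ words, reading each leaf once. Finally, write only those outputs of $p$ whose tail is assigned to the box. The cache used is $O(m^2)$, and hence at most $M$.

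\emph{Phase 3.} The decoder copies of nodes larger than $m$ preserve tails. For a tail assigned to round $r$, all outputs with that tail of the nodes of size $4^rm$ are now stored. Decode them level by level up to the root. The number of values shrinks by $4/7$ per level, so the number of steps is proportional to the number of writes of Phase 2.

It remains to count the steps of Phase 2. Round $r$ involves $U/49^r$ nodes $p$, each with $16^rm^2$ outputs. Its number of writes is at most
\[
4^{r-h}(16/49)^r\,Um^2=4^{-h}(64/49)^r\,Um^2 .
\]
An encoder has five outputs with two terms and two outputs with one term, for a total of 12. So if we take one tree for each node $q$ below a node of size $N$, these trees have $12^{2h-r}$ leaves in all. The number of reads of round $r$ is therefore
\[
O\big(16^r\cdot(U/49^h)\cdot12^{2h-r}m^2\big)=O\big((144/49)^h(4/3)^r\,Um^2\big).
\]
The evaluations in the trees and in the top $r$ decoder levels are within the same bound. The evaluations made in applying Lemma~\ref{lem:box} number
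\[
O\big(16^r\cdot(U/7^r)\cdot(4/7)^rm^\omega\big)=O\big((64/49)^rn^\omega\big).
\]
Each of the three sums over $r$ is dominated by its term $r=h$. This gives the bounds on $W$ and $R$, and $T=O((64/49)^hn^\omega+(192/49)^hUm^2)$. The second term is $3^hm^{2-\omega}\le1$ times the first.
\end{proof}

Since $64/49=4^{3-\omega}$ and $16/49=4^{2-\omega}$, these schedules meet Theorem~\ref{thm:work} up to a constant factor.

\begin{corollary}
Let $\kappa,\rho\ge1$, and let $M$ and $n/\sqrt M$ be large enough in terms of $\kappa$ and $\rho$. The following hold for $\Hn$, with absolute constants.
\begin{enumerate}
\item The least number of writes achievable with $O(\kappa n^\omega)$ operations is $\Theta\big(Q/\kappa^{(\omega-2)/(3-\omega)}\big)$. The exponent is $4.19\ldots$
\item The minimum of $R+\rho W$ is $\Omega(\rho^{1/3}Q)$ and $O(\rho^{0.55}Q)$. Without recomputation it is $\Theta(\rho Q)$.
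\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, use Theorem~\ref{thm:work}, and Theorem~\ref{thm:upper} with $(64/49)^h=\Theta(\kappa)$. For the second, use Theorem~\ref{thm:pure}, and Theorem~\ref{thm:upper} with $12^h=\Theta(\rho)$, noting that $\log_{12}(192/49)<0.55$. Without recomputation $T=O(n^\omega)$, so Theorem~\ref{thm:work} gives $W=\Omega(Q)$. The usual depth-first schedule has $R+W=O(Q)$~\cite{bdhs}.
\end{proof}

\section{Conclusions}

The bound $\Omega((n/\sqrt M)^\omega M)$ on the transfers of Strassen's algorithm is one end of a trade-off between reads and writes. We have determined the whole trade-off, up to constant factors and with recomputation allowed, for the hybrid algorithms built on any irredundant square base. For the fully recursive CDAG, recomputation cannot reduce the order of $R+W$, but it can reduce $W$ by an unbounded factor. We have found the optimal price of this saving in arithmetic operations.

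Two questions on $\Hn$ remain open. The first is the exponent of $\rho$ in its asymmetric cost, which lies between $1/3$ and $0.55$. The second is the trade-off between operations and writes for small caches, where Theorem~\ref{thm:work} still holds but Theorem~\ref{thm:upper} does not apply.

\appendix
\section{Properties of Strassen's algorithm}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:irr}]
Every product occurs in some output. Suppose that $\sum c_xM_x=0$. The monomials $A_{12}B_{21}$ and $A_{21}B_{12}$ give $c_7=c_6=0$. Then $A_{12}B_{22}$, $A_{22}B_{21}$, $A_{11}B_{12}$ and $A_{21}B_{11}$ give $c_5=c_4=c_3=c_2=0$. Hence $c_1=0$ too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
The predecessors of $C_{11}$, $C_{22}$, $C_{12}$, $C_{21}$ are, respectively,
\[
\{1,4,5,7\},\qquad\{1,2,3,6\},\qquad\{3,5\},\qquad\{2,4\}.
\]
The first two sets cover all seven inputs. The union of one of the first two with one of the last two has five elements.

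If $X=\emptyset$, take all four outputs. Any two have at least four predecessors, any three have at least six, and all four have seven.

If $|X|=1$, take $C_{11}$, $C_{22}$, and one of $C_{12},C_{21}$ that has no predecessor in $X$. Outside $X$, each of the three has at least two predecessors, any two have at least four, and all three have six.

If $|X|=2$, take $C_{11}$ and $C_{22}$. Outside $X$, each has at least two predecessors, and together they have five.

If $|X|=3$, one of $C_{11},C_{22}$ has at least two of the four remaining inputs as predecessors; take that output. If $|X|\ge4$, take the empty set.
\end{proof}

\end{document}
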